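\documentclass[aps,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb,bm}

\begin{document}

\title{Onset of the solid phase in a strongly paired mixture of polar molecules and atoms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study hard-core bosonic polar molecules and atoms on the square lattice at half filling, with hopping $J$, on-site attraction $U$, and an untruncated repulsion $V/r^3$ between molecules. Simulations have shown that the atoms reduce the value of $V$ needed for a checkerboard solid by a factor of about seven, an effect attributed to the pair hopping $J^2/U$. We prove that for large $U/J$ the onset lies much lower, at $V$ of order $J^4/U^3$. Above this scale, and up to a small multiple of $J^2/U$, both species have long-range order up to temperatures proportional to $V$. Below it, the order parameter tends to zero as $U/J\to\infty$. A hopping imbalance of order $J^2/U$ stabilizes the solid even at $V=0$. The main step is a momentum-space correlation inequality for the ground states of the Heisenberg antiferromagnet, which we combine with the recent computer-assisted proof of their N\'eel order.
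\end{abstract}

\maketitle

Two bosonic species in an optical lattice offer a simple route to quantum magnetism. If they are hard core and strongly coupled to each other, they realize a spin-1/2 XXZ model whose easy-axis phase is a checkerboard (CB) solid~\cite{KS}. For equal hopping amplitudes this model is isotropic. Variational~\cite{Altman} and Monte Carlo~\cite{Soyler} studies indicate that higher-order processes then favor a paired superfluid over the solid.

Polar molecules supply a force that can reverse this preference. For molecules alone, with hopping $J$ and repulsion $V/r^3$, simulations place the CB onset at $V\approx3.6J$~\cite{BCS}. Capogrosso-Sansone~\cite{Source} added atoms with an on-site attraction $U$. For $U/J$ between 12 and 20 the onset dropped to about $0.5J$, and melting temperatures were up to twice as high. That work explained the shift by the small hopping, of order $J^2/U$, of an atom-molecule pair. Later studies treated soft-core mixtures in mean field~\cite{Wilson} and pairing in bilayers~\cite{Bilayer}. To our knowledge the dependence of the onset on $U$ has not been established.

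Rigorous results near the isotropic point are recent. Easy-axis order of the spin-1/2 square-lattice ground state was long known only for anisotropy at least 1.47~\cite{WMH}. Chadha \emph{et al.}~\cite{Chadha} have now proved N\'eel order for a discrete set of anisotropies that includes the isotropic point. Mishra and Senthilkumar~\cite{MS} extended the isotropic result to all energy-minimizing states and to the Hubbard model. These works do not decide which direction of order a dipolar interaction selects. The question is delicate because that interaction also repels particles on the same sublattice, and so is frustrated.

Here we answer this question and determine how the onset scales with $U$. We take the model of Ref.~\cite{Source} at its particle-hole symmetric point,
\begin{align}
H={}&-\sum_{\langle ij\rangle}\big(J_a a_i^\dag a_j+J_b b_i^\dag b_j+{\rm h.c.}\big)+VW_d\nonumber\\
&-U\sum_i(n^a_i-\tfrac12)(n^b_i-\tfrac12),\label{H}\\
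W_d={}&\sum_{i<j}w_{ij}(n^b_i-\tfrac12)(n^b_j-\tfrac12).\nonumber
\end{align}
Atoms ($a$) and molecules ($b$) are hard core, $J_a,J_b,U>0$ and $V\ge0$. The lattice is a torus of $N=L^2$ sites with $L$ a power of two, and $w_{ij}$ is $|i-j|^{-3}$ summed over periodic images. The CB order parameters in the Gibbs state at temperature $T\ge0$ are
\[
q_\alpha=\Big\langle\Big(N^{-1}\sum_i(-1)^in_i^\alpha\Big)^2\Big\rangle,\qquad \alpha=a,b .
\]
With $J=\sqrt{J_aJ_b}$, the relevant energies are
\[
J_{\rm ex}=\frac{4J^2}{U},\quad J_4=\frac{J^4}{U^3},\quad \lambda=\frac{2(J_a-J_b)^2}{U},
\]
and $g=V+\lambda$.

\medskip\noindent\textbf{Theorem.} \emph{There are constants $0<\kappa_-\le\kappa_+<\infty$, given by Eq.~(\ref{kappa}), with the following properties.}

\emph{(a) Let $J_a=J_b$. For each $\kappa>\kappa_+$ there is $c>0$ such that}
\[
\kappa J_4\le V\le cJ_{\rm ex},\qquad T\le cV
\]
\emph{imply $\liminf_{L\to\infty}q_\alpha\ge10^{-3}$ for both species.}

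\emph{(b) Let $J_a=J_b$ and $\kappa<\kappa_-$. If $U/J\to\infty$ with $V\le\kappa J_4$ and $T/J_4\to0$, then $\limsup_{L\to\infty}q_\alpha\to0$ for both species.}

\emph{(c) For general $J_a,J_b$, statement (a) holds with $V$ replaced by $g$ and $\kappa_+$ by another finite constant.}
\medskip

Define the onset $V_c$ as the infimum of the couplings at which $\liminf_L q_b\ge10^{-3}$ at $T=0$. For equal hoppings the theorem gives
\begin{equation}
\kappa_--o(1)\le V_c\,U^3/J^4\le\kappa_++o(1)\label{onset}
\end{equation}
as $U/J\to\infty$. The onset is thus smaller than the pair hopping by a factor of order $(J/U)^2$. By (c), there is a solid at $V=0$ whenever $|J_a-J_b|$ lies between a large multiple of $J^2/U$ and a small multiple of $J$.

The proof reduces $H$ to a weakly perturbed Heisenberg antiferromagnet, finds the sign of each anisotropy, and turns the resulting energy gain into long-range order. The parameters $\epsilon=J/U$ and $\delta=g/J_{\rm ex}$ are small throughout. The letter $C$ denotes constants independent of $L$, $\epsilon$ and $\delta$.

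We begin with the reduction. Up to a constant, the last term of Eq.~(\ref{H}) is $UD/2$, where $D=\sum_i(n_i^a-n_i^b)^2$ counts unpaired sites. Label each site by $n_i=n_i^b$ and by whether it is paired. Let $p_i^\dag$ raise $n_i$ without changing the second label, and define
\[
S_i^+=(-1)^ip_i^\dag,\quad S_i^3=n_i-\tfrac12,\quad \bm\sigma_i=(-1)^i\bm S_i .
\]
Thus $p_i^\dag=\sigma_i^1+i\sigma_i^2$, and CB order is order of $\sigma^3$.

The local Schrieffer--Wolff transformation $e^G$~\cite{SW,Hub4} makes the hopping terms commute with $D$ through fourth order, with a remainder of norm $O(U\epsilon^5N)$. Here $G$ is a sum of finite-range terms of size $O(\epsilon)$. Each resulting local term differs from its restriction to paired sites by at most $CJ$ times the number of unpaired sites in its support. This difference is dominated by $UD/2$. Moreover, if a diagonal operator changes by $O(1)$ when a single $n_i$ changes, its commutator with $G$ is $O(\epsilon N)$, so the transformation alters it by $O(\epsilon N)$. This applies to $W_d$.

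After a constant is dropped, every state of the mixture therefore determines a spin state with
\begin{equation}
\langle H\rangle\ge\langle H_{\rm eff}\rangle-o(g+J_4)N ,\label{red}
\end{equation}
and every spin state gives a state of the mixture for which equality holds to the same accuracy. The error is uniform in $N$ as $\epsilon,\delta\to0$. Odd orders vanish on a bipartite lattice, and
\begin{gather}
H_{\rm eff}=J_{\rm ex}h+VW_d+\lambda W_n+J_4h_4,\label{Heff}\\
h=\sum_{\langle ij\rangle}\bm S_i\cdot\bm S_j,\qquad W_n=\sum_{\langle ij\rangle}S_i^3S_j^3 .\nonumber
\end{gather}
The fourth-order term $h_4$ may be evaluated at $J_a=J_b$, at a cost $O(J_4\sqrt\delta N)$.

To find $h_4$ we compare with the fermionic Hubbard model, whose expansion is rotation invariant in these variables. A connected fourth-order process between paired configurations either stays on a path of at most three sites or uses each bond of a plaquette once. On a path, the Jordan--Wigner transformation identifies hard-core bosons with fermions. On a plaquette with $k$ pairs it gives the closing bond, and hence the process, a sign $(-1)^{k-1}$.

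The fermionic plaquette term~\cite{Hub4} is
\[
R_\square=20(\mathcal C+\mathcal C^{-1})-12\sum_{i<j\in\square}\mathcal P_{ij}+32,
\]
where $\mathcal C$ permutes the four spins cyclically and $\mathcal P_{ij}$ transposes two of them. It vanishes when the total spin $\bm S_\square$ equals 2. The bosonic term therefore differs from it only by a sign in the sector $S^3_\square=0$. For total spin at most 1 the projector on this sector is $1-(S^3_\square)^2$, so
\begin{equation}
h_4=\text{(rotation invariant)}+2\sum_\square(S^3_\square)^2R_\square .\label{h4}
\end{equation}

We shall need $Q_\square=(S_\square^+)^2R_\square$. Since $R_\square$ commutes with $\bm S_\square$ and vanishes on spin 2, $Q_\square$ only maps one up spin to three. With one up spin, $R_\square$ has entries $-4,8,-12$ between equal, adjacent and opposite positions. These sum to zero in each row, so $(S^+_\square)^2$ acts on the range as multiplication by $-2$, taking an up spin at $j$ to a down spin at $j$. Including the signs $(-1)^i$, we find in the occupation basis
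\begin{equation}
\langle\text{one hole at }j|Q_\square|\text{one pair at }i\rangle=8,\ 16,\ 24\label{Q}
\end{equation}
for $i,j$ equal, adjacent and opposite. All entries of $Q_\square$ are nonnegative.

Our next task is to understand the low-energy states of $h$. Let $E_L$ be its ground energy on the torus, and write $\eta=\langle h-E_L\rangle/N$ for any state. The following lemma adapts the infrared bound~\cite{KLS} to such states. A related estimate is used in Ref.~\cite{MS}.

\medskip\noindent\textbf{Lemma 1.} \emph{Suppose that real functions $f_a$ satisfy}
\[
\sum_a(f_a\cdot y)^2\le\|\nabla y\|^2\equiv\sum_{\langle ij\rangle}(y_i-y_j)^2
\]
\emph{for all real $y$. Fix a component $\mu$ and put $F_a=\sum_if_a(i)\sigma_i^\mu$. Then in every state}
\[
\sum_a\langle F_a^2\rangle\le2\eta N+2\sum_a\|f_a\| .
\]

\noindent\emph{Proof.} Gaussian domination~\cite{KLS} states that $h-E_L\ge\nabla y\cdot\nabla\sigma^\mu-\frac12\|\nabla y\|^2$ for every real $y$. Hence $h-E_L\ge\sum_a(t_aF_a-t_a^2/2)$ for all real $t_a$.

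Measure the $F_a$ with Gaussian noise of variance $v_a=\|f_a\|$, using Kraus operators proportional to $\exp[-\sum_a(t_a-F_a)^2/4v_a]$. On average this multiplies the off-diagonal element of bond $ij$, in the $\sigma^\mu$ basis, by $\exp[-\sum_a(f_a(i)+f_a(j))^2/8v_a]$. The energy rises by at most $\sum_av_a/2$. Apply the operator inequality to each outcome $t$ and average. The result is $\eta N+\sum_av_a/2\ge\sum_a(\langle F_a^2\rangle-v_a)/2$. $\square$
\medskip

For a tiling by blocks $B$ of dyadic side $\ell$, put
\[
m_B=\ell^{-2}\sum_{i\in B}\sigma_i^\mu,\qquad Y_\ell=\ell^2\sum_Bm_B^2 ,
\]
with $\mu=3$ unless stated otherwise. The difference $Y_\ell-Y_{2\ell}$ is a sum of $F_a^2$ over $3N/4\ell^2$ normalized Haar functions. By the Poincar\'e inequality these satisfy the hypothesis of Lemma~1 after division by $C\ell$. Summing over scales $\ell_0\le\ell$ gives
\begin{equation}
\langle Y_{\ell_0}-Y_\ell\rangle\le C(\eta\ell^2+1/\ell_0)N .\label{IR}
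\end{equation}

Let $\mathcal G$ be the set of states on $\mathbb Z^2$ that are invariant under even translations and minimize the energy density of $h$. For an extensive operator, $\omega(\cdot)$ will mean its value per site. The restriction of $\omega\in\mathcal G$ to an $L\times L$ box, viewed as a torus, has $\eta=O(1/L)$. Each $\omega\in\mathcal G$ is a mixture of ergodic elements of $\mathcal G$, which we call \emph{phases}. In a phase, spatial averages converge in mean square to constants.

Lemma~1 with $f(i)=(-1)^i\sqrt{2/N}$ shows that the uniform magnetization of a phase vanishes. Hence its density is $1/2$, and $\omega(\bm\sigma_i)=m\bm n$ for all $i$, with $m\ge0$ and $|\bm n|=1$.

We use one computer-assisted result, Corollary 1.3 of Ref.~\cite{MS}, which rests on Ref.~\cite{Chadha}. It states that in every symmetrized, translation-invariant minimizer of the energy density, the spectral measure of one spin component has weight at least $0.00076$ at $(\pi,\pi)$. Symmetrizing a phase gives weight $m^2/3$. Therefore every phase has
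\begin{equation}
m^2\ge q_0\equiv0.00228 .\label{Neel}
\end{equation}

To fix the sign of the anisotropies we use the zeros of the wave function. Associate with a vector $\phi$ the polynomial $\sum_s\phi(s)\prod_iz_i^{s_i}$, where $s$ runs over occupation configurations. Then $p_i$ acts as $\partial_i$. A polynomial is \emph{stable} if it does not vanish when all ${\rm Im}\,z_i>0$. We need four known facts, in which the zero polynomial is also allowed as an outcome.

(S1) Stability is preserved by $\partial_i$, by $\sum_i\partial_i$, by setting $z_i=0$, and by limits~\cite{COSW}.

(S2) A linear map on multi-affine polynomials preserves stability if it sends $\prod_i(z_i+z_i')$ to a stable polynomial in $z,z'$~\cite{BB}.

(S3) If $\chi$ and $\phi$ are stable, so is $\chi(-\partial)\phi$~\cite{LS}.

(S4) A nonzero quadratic form with nonnegative coefficients is stable if and only if it has exactly one positive eigenvalue~\cite{COSW}.

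Stability of finite-volume Heisenberg ground states is a form of the Lee--Yang property~\cite{LY}. We transfer it to all of $\mathcal G$, by an argument modeled on the one-block estimate of hydrodynamics~\cite{GPV}.

\medskip\noindent\textbf{Lemma 2.} \emph{Let $\omega\in\mathcal G$ and let $\Lambda$ be a square box. There is a random unit vector $\phi$ on $\Lambda$, with definite particle number, nonnegative amplitudes and a stable polynomial, such that $\omega(O)=\mathbb E\langle\phi|O|\phi\rangle$ for all number-conserving $O$ on $\Lambda$.}

\noindent\emph{Proof.} Up to a constant, $h=-\sum_eP_e$, where $P_e$ projects on $(|10\rangle+|01\rangle)/\sqrt2$ on bond $e$. For $\tau\ge0$, the map $1+2\tau P_e$ sends $(z_1+z_1')(z_2+z_2')$ to
\[
z_1z_2+z_1'z_2'+(1+\tau)(z_1z_2'+z_2z_1')+\tau(z_1z_1'+z_2z_2').
\]
The eigenvalues of this form are proportional to $1+\tau,-\tau,0,-1$. By (S4), (S2) and the Trotter formula, $e^{-th}$ preserves stability. Starting from a monomial and letting $t\to\infty$, we see that the positive ground state $\Psi$ of each particle-number sector on the torus is stable.

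Restrict $\omega$ to a large torus and discard coherences between sectors. This gives a mixture of vectors $\psi$ whose mean $\eta$ tends to zero. Let $s^e$ be $s$ with the two ends of $e$ exchanged, and let $\Pi_e$ be the corresponding operator. Subtracting the ground energy of the sector of $\psi$ gives
\begin{equation}
\frac12\sum_e\sum_{\{s,s^e\}}\frac{|\psi(s)\Psi(s^e)-\psi(s^e)\Psi(s)|^2}{\Psi(s)\Psi(s^e)}\le\eta N .\label{gst}
\end{equation}

We also need to show that exchanges rarely make $|\psi|$ much smaller. Put $\varrho=|\psi|^2$ and $\varrho^e(s)=\varrho(s^e)$. Since $h=-\frac12\sum_e\Pi_e+\text{(diagonal)}$, the energy of $\sqrt\varrho$ is at most that of $\psi$. Choose a perfect matching $\mathcal M$ and $0<t\le1/2$, and set
\[
\varrho_t=\prod_{e\in\mathcal M}(1-t+t\Pi_e)\varrho .
\]
The functional $I_e(\varrho)=\sum_s\sqrt{\varrho\varrho^e}$ is concave, monotone and homogeneous. It is also invariant under exchanges that commute with $\Pi_e$. Hence $I_e(\varrho_t)\ge(1-t)^2I_e(\varrho)$ for $e\notin\mathcal M$, while for $e\in\mathcal M$
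\[
I_e(\varrho_t)\ge\sum_s\sqrt{\varrho\varrho^e+t(1-t)(\varrho-\varrho^e)^2}.
\]
Each summand here is at least $\sqrt{\varrho\varrho^e}$, and exceeds it by at least $\sqrt t\,\varrho/2$ where $\varrho^e<t\varrho/100$. The diagonal energy changes by $O(tN)$, and $\sqrt{\varrho_t}$ has energy at least $E_L$. Using four matchings that cover all bonds, we obtain
\begin{equation}
\frac1N\sum_e{\rm Prob}_\varrho\{\varrho^e<t\varrho/100\}\le C\,\frac{\eta+t}{\sqrt t}.\label{tight}
\end{equation}

Now choose $\psi$ from the mixture, a random even translate of $\Lambda$, and a configuration $o$ outside it with the law given by $\varrho$. Let $\xi$ and $\phi$ be the normalized vectors $\psi(\cdot,o)$ and $\Psi(\cdot,o)$. By (S1), $\phi$ is stable. The mean of $|\xi\rangle\langle\xi|$ converges to the number-conserving part of the density matrix of $\omega$ on $\Lambda$.

Take a subsequential limit of the law of $(\xi,\phi)$ as $L\to\infty$. Since $\phi\le1$, Eq.~(\ref{gst}) gives $\xi(s)\phi(s^e)=\xi(s^e)\phi(s)$ almost surely, for all bonds $e$ in $\Lambda$. Equation~(\ref{tight}) with $t\to0$ shows that $\xi(s)\ne0$ implies $\xi(s^e)\ne0$. Exchanges connect all configurations of a sector. Thus $\xi$ has no zero amplitude in its sector, and it is proportional to $\phi$. $\square$
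\medskip

For a phase with $\bm n=\bm e_1$, define the anomalous correlation $A(x)=\omega(\sum_ip_ip_{i+x})$ and
\begin{gather*}
\Delta_d=-\frac12\sum_{x\ne0}\frac{(-1)^xA(x)}{|x|^3},\qquad
\Delta_n=\frac12\sum_{|x|=1}A(x),\\
\Delta_4=2\,\omega\Big(\sum_\square Q_\square\Big).
\end{gather*}

\noindent\textbf{Proposition.} \emph{Let $\omega$ be a phase with $\bm n=\bm e_1$.}

\emph{(i) Its local density matrices have nonnegative entries, and $\omega$ is invariant under spin rotations about $\bm e_1$.}

\emph{(ii) There is a finite measure $\nu\ge0$ such that}
\begin{equation}
A(x)=\int(1-\cos k\cdot x)\,d\nu(k).\label{neg}
\end{equation}

\emph{(iii) $\Delta_d$, $\Delta_n$ and $\Delta_4$ lie between two positive constants independent of $\omega$.}
\medskip

Part (ii) says that transverse fluctuations are at least as large as longitudinal ones at every wave vector other than the ordering vector. Reference~\cite{MS} proves the Marshall sign rule for minimizing states, and uses stability to compare susceptibilities in real space. The comparison in momentum space is what handles frustration.

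\medskip\noindent\emph{Proof.} Let $\bar p$ be the average of $p_i$ over a large box. Both $\bar p$ and $\bar p^\dag$ converge to $m>0$ in mean square.

(i) If $O$ has nonnegative entries and adds $k\ge0$ particles, Lemma~2 gives $\omega(O\bar p^k)\ge0$. Hence $\omega(O)\ge0$, and adjoints cover $k<0$. In particular $\omega$ is invariant under complex conjugation, which reverses $\sigma^2$ and fixes $\sigma^1$ and $\sigma^3$. The same holds for every rotated copy of $\omega$ about $\bm e_1$. Products of two such reflections give all rotations about $\bm e_1$.

(ii) Apply Lemma~2 to an $L\times L$ box, viewed as a torus. Put $\chi=\bar p^2\phi$ and $M_{ij}=\langle\chi|p_ip_j|\phi\rangle\ge0$. Then
\[
\chi(\partial)\phi=\frac12\sum_{ij}M_{ij}z_iz_j .
\]
Since $\chi$ is homogeneous, (S1), (S3) and (S4) show that $M$ has at most one positive eigenvalue. If $\chi=0$ then $M=0$. Otherwise the form $M$ has the positive value $\|\chi\|^2$ on the constant vector $1/N$. The reverse Cauchy--Schwarz inequality then gives, for real $f$,
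\[
\sum_{ij}f_iM_{ij}f_j\le(f\cdot v)^2,\qquad v_i=\frac{\langle\chi|\bar p\,p_i|\phi\rangle}{\|\chi\|}.
\]

The function $v$ is slowly varying. Indeed, $|f\cdot v|\le\|\sum_if_ip_i\phi\|$ for every real $f$. If $v$ is not constant, take $f=\nabla^*\nabla v/\|\nabla v\|$. This satisfies the hypothesis of Lemma~1, with $\|f\|\le\sqrt8$ and $f\cdot v=\|\nabla v\|$. The lemma for $\mu=1,2$ gives
\[
\|\nabla v\|^2\le8\langle\phi|h-E_L|\phi\rangle+C .
\]
The mean of the right side is $o(N)$.

Now fix a finitely supported $f$ with $\sum_if_i=0$. The sum of $(f\cdot v)^2$ over its translates is at most $C_f\|\nabla v\|^2$. Also $\mathbb E M_{ij}=\omega(\bar p^{\dag2}p_ip_j)$. Averaging over translates and letting $L\to\infty$ yields
\[
m^2\sum_{ij}f_iA(i-j)f_j\le0 .
\]
By (i), $A$ is the difference of the two-point functions of $\sigma^1$ and $\sigma^2$. It is therefore the Fourier transform of a finite signed measure, which we have just shown to be nonpositive away from $k=0$. Together with $A(0)=0$ this gives Eq.~(\ref{neg}).

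(iii) The upper bounds are immediate. For $\Delta_n$, apply Eq.~(\ref{IR}) with $\mu=2$, taking $L\to\infty$ and then $\ell\to\infty$. The mean square of $\sigma^2$ averaged over a block of side $\ell_0$ is at most $C/\ell_0$. That of $\sigma^1$ is at least $q_0$. For a suitable fixed $\ell_0$, the mean of $A(i-j)$ over the block thus exceeds $q_0/2$. Equation~(\ref{neg}) implies $A(x)\le C|x|^2\Delta_n$, so $\Delta_n$ is uniformly positive.

For $\Delta_d$, write $|x|^{-3}=(2/\sqrt\pi)\int_0^\infty\sqrt t\,e^{-t|x|^2}dt$ and put $\vartheta_t(k)=\sum_{n\in\mathbb Z}(-1)^ne^{-tn^2+ink}$. Then
\[
\Delta_d=\int\! d\nu(k)\int_0^\infty\! dt\sqrt{\frac t\pi}\,\big[\vartheta_t(k_1)\vartheta_t(k_2)-\vartheta_t(0)^2\big].
\]
Jacobi's product formula gives $\vartheta_t(0)>0$ and, with $\zeta=e^{-t}$,
\begin{align*}
\frac{\vartheta_t(k)}{\vartheta_t(0)}&=\prod_{n\ge1}\Big[1+\frac{2\zeta^{2n-1}(1-\cos k)}{(1-\zeta^{2n-1})^2}\Big]\\
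&\ge1+2\zeta(1-\cos k).
\end{align*}
Since $\Delta_n=\int(2-\cos k_1-\cos k_2)\,d\nu$, it follows that $\Delta_d\ge\Delta_n/C$.

Finally, $\Delta_4\ge0$ by (i) and Eq.~(\ref{Q}). To make this bound uniform and strict, let $O=|s\rangle\langle s'|$ act on a fixed box $\Lambda$, where $s$ has two more particles than $s'$. For each bond $e$ in $\Lambda$ and all large $K$,
\begin{equation}
\omega(\Pi_eO),\ \omega(O\Pi_e)\le K\omega(O)+CK^{-1/2}.\label{harn}
\end{equation}
Indeed, with $\phi,\chi$ as in (ii), $m^2\omega(\Pi_eO)$ is the limit of $\mathbb E\sum_o\phi(s^e,o)\chi(s',o)$, averaged over even translates. The terms with $\phi(s^e,o)\le K\phi(s,o)$ contribute at most $Km^2\omega(O)$. The others contribute at most $CK^{-1/2}$, by Cauchy--Schwarz and Eq.~(\ref{tight}) for $\varrho=\phi^2$ with $t=100/K^2$. The second bound follows in the same way from $\omega(\bar p^2O\Pi_e)$.

Suppose that $\Delta_4\to0$ along a sequence of phases, with limit $\omega_\infty\in\mathcal G$. By Eqs.~(\ref{Q}) and (\ref{harn}), $\omega_\infty(|s\rangle\langle s'|)=0$ whenever $s'$ has between $1$ and $|\Lambda|-3$ particles. Then $\omega_\infty(p_i^\dag p_j^\dag)$ is bounded by the probability that the rest of $\Lambda$ is entirely empty or entirely full. This probability tends to zero as $\Lambda$ grows, because every phase has density $1/2$. Hence $\Delta_n\to0$, a contradiction. $\square$
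\medskip

The anisotropic parts of $W_d$, $W_n$ and $h_4$ are 33 components of symmetric rank-two tensors. By axial symmetry, their dependence on the direction of order is fixed by the difference of the 11 and 22 components at $\bm n=\bm e_1$. These differences are $-\Delta_d$, $-\Delta_n$ and $\Delta_4$. If a phase is rotated to direction $\bm n$, its energy per site is therefore
\begin{equation}
\omega(H_{\rm eff})={\rm const}-n_3^2\,(V\Delta_d+\lambda\Delta_n-J_4\Delta_4).\label{aniso}
\end{equation}
The dipoles favor the solid and ring exchange opposes it. We define
\begin{equation}
\kappa_-=\inf_\omega\frac{\Delta_4}{\Delta_d},\qquad\kappa_+=\sup_\omega\frac{\Delta_4}{\Delta_d},\label{kappa}
\end{equation}
where $\omega$ runs over phases. For part (c) we replace $\Delta_d$ by $\min(\Delta_d,\Delta_n)$. For a mixture of phases $\omega$, we write $q(\omega)=\mathbb E\,m^2n_3^2$. This is the limit of $\omega(m_B^2)$ for large blocks.

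Part (b) now follows. Let $E_0$ be the ground energy of $H$. The Gibbs state has $\langle H\rangle-E_0\le TN\ln4=o(J_4)N$. Take any sequence as in (b), with $L\to\infty$ fast enough that $J_{\rm ex}/L=o(J_4)$. Along a subsequence, $V/J_4\to\gamma\le\kappa$, and the associated spin states, averaged over even translations, converge to some $\omega$.

By Eq.~(\ref{red}), $\omega$ lies in $\mathcal G$ and minimizes $\gamma W_d+h_4$ there. Since $\Delta_4>\gamma\Delta_d$ in every phase, Eq.~(\ref{aniso}) forces $n_3=0$ almost surely. Thus $q(\omega)=0$. For any fixed block size, $q_b$ is at most the mean of $\langle m_B^2\rangle$ over translates, so $q_b\to0$. The atoms are treated in Eq.~(\ref{atoms}) below.

Parts (a) and (c) require more, since domain walls must be excluded at fixed coupling. Their hypotheses and the Proposition give
\[
V\Delta_d+\lambda\Delta_n-J_4\Delta_4\ge g\Delta_0
\]
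in all phases, with $\Delta_0>0$ depending only on $\kappa$. They also give $\epsilon^2\le4\delta/\kappa$. Choose a dyadic $\ell$ with $\delta^{-3/8}\le\ell<2\delta^{-3/8}$. We regard $Y_\ell$ as a function of the molecular occupations.

\medskip\noindent\textbf{Lemma 3.} \emph{If $\delta$ is small enough, then for all sufficiently large $L$}
\begin{equation}
H-E_0\ge g\Delta_0\Big(\frac78N-\frac{Y_\ell}{q_0}\Big).\label{coer}
\end{equation}

\noindent\emph{Proof.} Otherwise there is a sequence of states violating the inequality, with $\delta\to0$ and $L\delta\to\infty$. They have $\langle H\rangle-E_0\le g\Delta_0N$, so the associated spin states have $\eta\le C\delta$. Pass to a subsequence along which $V/g$, $\lambda/g$ and $J_4/g$ converge and the averaged spin states converge to $\omega\in\mathcal G$.

Rotate each phase of $\omega$ to $\bm n=\bm e_3$ and use the result as a trial state for $E_0$. Equations~(\ref{red}), (\ref{aniso}) and (\ref{Neel}) give
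\[
\liminf\frac{\langle H\rangle-E_0}{gN}\ge\Delta_0\,\mathbb E(1-n_3^2)\ge\Delta_0\Big(1-\frac{q(\omega)}{q_0}\Big).
\]
For fixed $\ell_0$ we have $\liminf\langle Y_{\ell_0}\rangle/N\ge q(\omega)$. This follows from convexity, since a much larger block is a union of $\ell_0$-blocks up to its boundary. Now use Eq.~(\ref{IR}) with $\eta\ell^2\le C\delta^{1/4}$, and let $\ell_0\to\infty$. We get $\liminf\langle Y_\ell\rangle/N\ge q(\omega)$. Passing back to the mixture changes $Y_\ell$ by only $O(\epsilon N)$. The two limits contradict the assumed violation. $\square$
\medskip

We convert this energy bound into a probability bound by an exponential tilt. The method is related to exponential localization~\cite{FL} and is also used in Ref.~\cite{MS}.

Every hop has an unpaired site on its bond in either the initial or the final configuration. For a unit vector $\phi$, bound its contribution by
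\[
2J_\alpha|\phi(s)\phi(s')|\le\frac U{32}|\phi(s')|^2+\frac{32J_\alpha^2}{U}|\phi(s)|^2,
\]
where $s'$ contains that site. The sum $\mathcal T$ of the absolute hopping contributions then obeys $\mathcal T\le U\langle D\rangle/4+CJ_{\rm ex}N$. Since $V\le J_{\rm ex}$, comparison with a paired configuration yields
\begin{equation}
\mathcal T,\ \ \tfrac14U\langle D\rangle\le\langle H\rangle-E_0+CJ_{\rm ex}N .\label{kin}
\end{equation}
In the Gibbs state this implies
\begin{equation}
|q_a-q_b|\le\langle D\rangle/N\le C(J_{\rm ex}+T)/U,\label{atoms}
\end{equation}
which is small in all parts of the theorem. It therefore suffices to treat the molecules.

Let $\psi$ be an eigenvector of $H$ with energy $E\le E_0+g\Delta_0N/16$. Let $\phi$ be the normalized vector $e^{-\theta Y_\ell}\psi$, with $0\le\theta\le1$. The eigenvalue equation gives
\begin{multline*}
\langle H-E\rangle_\phi=\sum_{s,s'}H_{ss'}\,\overline{\phi(s)}\,\phi(s')\\
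\times\big[1-\cosh\theta\big(Y_\ell(s)-Y_\ell(s')\big)\big].
\end{multline*}
A hop changes $Y_\ell$ by at most a constant, so the right side is at most $C\theta^2\mathcal T$. By Eq.~(\ref{kin}), there is $c_1>0$ such that $\langle H-E_0\rangle_\phi\le g\Delta_0N/8$ for all $\theta\le\theta_0=c_1\sqrt\delta$. Lemma~3 then gives $\langle Y_\ell\rangle_\phi\ge3q_0N/4$ in this range.

Integrating $\partial_\theta\ln\|e^{-\theta Y_\ell}\psi\|^2=-2\langle Y_\ell\rangle_\phi$ and applying Markov's inequality, we find
\[
{\rm Prob}_\psi\{Y_\ell\le q_0N/2\}\le e^{-\theta_0q_0N/2}.
\]
The remaining eigenvectors have total Gibbs weight at most $4^Ne^{-g\Delta_0N/16T}$. This is below $e^{-N}$ if $T\le cg$ with $c$ small. Call a block \emph{bad} if $m_B^2<q_0/2$. In the Gibbs state, all blocks of a tiling are bad with probability at most $2e^{-\theta_0q_0N/2}$.

The last step is a Peierls argument~\cite{FL}. Combine reflection in a line between sites with particle-hole conjugation of both species. The hopping and on-site terms of $H$ are reflection positive under this map. So is the periodized dipolar term~\cite{FILS}, since for $x_1>0$ the function $|x|^{-3}$ is a positive superposition of $e^{-\beta x_1+ikx_2}$ with $\beta>0$. The chessboard estimate~\cite{FL,FILS} states that $n$ given blocks of a tiling are all bad with probability at most $\pi_0^n$, where
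\[
\pi_0={\rm Prob}\{\text{all bad}\}^{\ell^2/N}\le2e^{-\theta_0q_0\ell^2/2}.
\]
Since $\theta_0\ell^2\ge c_1\delta^{-1/4}$, we have $\pi_0\to0$ as $\delta\to0$.

Consider all $\ell\times\ell$ windows with corners on the grid $(\ell/16)\mathbb Z^2$. They form 256 tilings, so $n$ given windows are all bad with probability at most $\pi_0^{n/256}$. For neighboring windows the values of $m_B$ differ by at most $1/16<2\sqrt{q_0/2}$. Two neighboring good windows thus have the same sign.

Suppose that two windows are not both good with the same sign. Then a set of bad windows, connected through edges or corners of the grid, contains or surrounds one of them, or winds around the torus. There are at most $C^n$ sets of size $n$ of the first kind. There are at most $L^2C^n$ of the second, and these have $n\ge L/\ell$. The total probability is therefore $o(1)$ as $\delta\to0$, uniformly in the two windows for large $L$. Averaging $\langle m_Bm_{B'}\rangle$ over all pairs of windows gives
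\[
q_b\ge q_0/2-o(1)=0.00114-o(1).
\]
With Eq.~(\ref{atoms}), this proves (a) and (c) for small $c$, and completes the proof of the theorem.

Some limits of the result should be noted. The constant $c$ comes from a compactness argument, so we have no explicit value of $U/J$ at which Eq.~(\ref{onset}) becomes accurate. The theorem does not cover $V>cJ_{\rm ex}$, which includes the couplings simulated in Ref.~\cite{Source}, or the doped supersolid found there. Part (b) does not exclude a residual order that vanishes as $U/J\to\infty$.

The constants $\kappa_\pm$ coincide if the N\'eel phase of the Heisenberg model is unique up to rotations. This is expected, but we do not prove it. For orientation only, the product state with $\langle p_i\rangle=1/2$ gives $\Delta_4=32$ and $\Delta_d\approx0.331$, and hence the mean-field estimate $V_c\approx97J^4/U^3$.

To summarize, atoms do more than make the molecules heavy. Superexchange between pairs brings the mixture to the isotropic point, where solid and paired superfluid are degenerate, and the dipoles need only overcome the fourth-order ring exchange. As a result the onset of the solid falls as $U^{-3}$, and the induced dipole moment needed to reach it falls as $U^{-3/2}$. Just above the onset, molecules and atoms order together at nonzero temperature.

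\begin{thebibliography}{99}
\bibitem{KS} A. B. Kuklov and B. V. Svistunov, Phys. Rev. Lett. \textbf{90}, 100401 (2003); L.-M. Duan, E. Demler, and M. D. Lukin, \emph{ibid.} \textbf{91}, 090402 (2003).
\bibitem{Altman} E. Altman, W. Hofstetter, E. Demler, and M. D. Lukin, New J. Phys. \textbf{5}, 113 (2003).
\bibitem{Soyler} \c S. G. S\"oyler, B. Capogrosso-Sansone, N. V. Prokof'ev, and B. V. Svistunov, arXiv:0811.0397.
\bibitem{BCS} B. Capogrosso-Sansone, C. Trefzger, M. Lewenstein, P. Zoller, and G. Pupillo, Phys. Rev. Lett. \textbf{104}, 125301 (2010).
\bibitem{Source} B. Capogrosso-Sansone, arXiv:1009.6213.
\bibitem{Wilson} R. M. Wilson, W. E. Shirley, and S. S. Natu, arXiv:1509.07488.
\bibitem{Bilayer} A. Safavi-Naini, \c S. G. S\"oyler, G. Pupillo, H. R. Sadeghpour, and B. Capogrosso-Sansone, arXiv:1208.5807.
\bibitem{WMH} H.-A. Wischmann and E. M\"uller-Hartmann, J. Phys. I France \textbf{1}, 647 (1991).
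\bibitem{Chadha} N. Chadha, T. Wang, P. A. Nosov, M. G. Scheer, and E. Khalaf, arXiv:2611.03241.
\bibitem{MS} A. Mishra and A. Senthilkumar, arXiv:2612.23527.
\bibitem{SW} N. Datta, R. Fern\'andez, J. Fr\"ohlich, and L. Rey-Bellet, Helv. Phys. Acta \textbf{69}, 752 (1996).
\bibitem{Hub4} M. Takahashi, J. Phys. C \textbf{10}, 1289 (1977); A. H. MacDonald, S. M. Girvin, and D. Yoshioka, Phys. Rev. B \textbf{37}, 9753 (1988).
\bibitem{KLS} F. J. Dyson, E. H. Lieb, and B. Simon, J. Stat. Phys. \textbf{18}, 335 (1978); T. Kennedy, E. H. Lieb, and B. S. Shastry, \emph{ibid.} \textbf{53}, 1019 (1988).
\bibitem{COSW} Y.-B. Choe, J. G. Oxley, A. D. Sokal, and D. G. Wagner, Adv. Appl. Math. \textbf{32}, 88 (2004).
\bibitem{BB} J. Borcea and P. Br\"and\'en, Invent. Math. \textbf{177}, 541 (2009).
\bibitem{LS} E. H. Lieb and A. D. Sokal, Commun. Math. Phys. \textbf{80}, 153 (1981).
\bibitem{LY} T. Asano, J. Phys. Soc. Jpn. \textbf{29}, 350 (1970); M. Suzuki and M. E. Fisher, J. Math. Phys. \textbf{12}, 235 (1971); B. Wong, S. Bravyi, D. Gosset, and Y. Liu, arXiv:2602.03605.
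\bibitem{GPV} M. Z. Guo, G. C. Papanicolaou, and S. R. S. Varadhan, Commun. Math. Phys. \textbf{118}, 31 (1988).
\bibitem{FL} J. Fr\"ohlich and E. H. Lieb, Commun. Math. Phys. \textbf{60}, 233 (1978).
\bibitem{FILS} J. Fr\"ohlich, R. Israel, E. H. Lieb, and B. Simon, Commun. Math. Phys. \textbf{62}, 1 (1978); J. Stat. Phys. \textbf{22}, 297 (1980).
\end{thebibliography}

\end{document}
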